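\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\newcommand{\opv}{\mathsf{v}}

\begin{document}
\title[A Short Quantitative Derivation of the 3D Cubic NLS]{A Short Quantitative Derivation of the\\ 3D Cubic NLS in the Energy Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Chen and Holmer derived the cubic nonlinear Schr\"odinger equation (NLS) on $\R^3$ from quantum $N$-body dynamics, with an $H^1$ rate of convergence for $H^1$ data. We give a short proof of their theorem that quotes only the Sobolev and Strichartz inequalities. We write the Dyson series of the Hartree hierarchy as a tensor power of a one-particle Picard series, and we remove the pair interaction by one integration by parts in time. The factor $(\ln N)^7$ in the rate improves to $\ln N$.
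\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short and self-contained proof of the main theorem of X.~Chen and Holmer \cite[Theorem 1.1]{CH}. The theorem compares two dynamics. One is the cubic NLS
\begin{equation}\label{NLS}
i\partial_t\phi=-\Delta\phi+b_0|\phi|^2\phi\ \text{ in }\R^{3+1},\qquad \phi(0)=\phi_0 .
\end{equation}
The other is the evolution of $N\ge2$ bosons,
\begin{equation}\label{Nbody}
i\partial_t\psi_N=H_N\psi_N,\qquad
H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),
\end{equation}
where $V_N(x)=N^{3\beta}V(N^\beta x)$, $\beta>0$, and $b_0=\int V$. The potential $V$ is real and even, with $V\in W^{2,1}\cap W^{2,\infty}$ and $|x|V\in L^1$.\footnote{In \cite{CH}, $V$ is smooth, even and nonnegative, and its decay is left implicit; the constants there involve norms such as $\|\langle x\rangle V\|_{L^1}$. Once condition (b) below holds, the sign of $V$ plays no role.} The comparison is made through the marginals $\Gamma_N=\{\gamma_N^{(k)}\}_{k\ge1}$, given by
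\[
\gamma_N^{(k)}(t,\mathbf x_k,\mathbf x_k')=\int_{\R^{3(N-k)}}\psi_N(t,\mathbf x_k,\mathbf y)\,\overline{\psi_N(t,\mathbf x_k',\mathbf y)}\,d\mathbf y
\]
for $k\le N$ and by $\gamma_N^{(k)}=0$ for $k>N$. A Bose--Einstein condensate in the one-particle state $f$ corresponds to the sequence $\Gamma[f]=\{|f\rangle\langle f|^{\otimes k}\}_{k\ge1}$. Distances are measured in the master norm of \cite{CP1,CH},
\[
\|\Gamma\|_{H^1_Z}=\sum_{k=1}^\infty Z^{-k}\|S^{(1,k)}\gamma^{(k)}\|_{L^2},\qquad
S^{(1,k)}=\prod_{j=1}^k\langle\nabla_{x_j}\rangle\langle\nabla_{x_j'}\rangle .
\]
We work under the three conditions of \cite{CH}.

\begin{itemize}
\item[(a)] The symmetric function $\psi_N(0)$ has norm one in $L^2(\R^{3N})$.
\item[(b)] There are $E_0>0$ and $M\ge1$ such that
$\sup_{t\in[0,T]}\|\Gamma_N(t)\|_{H^1_{4E_0}}\le M$ for all $N$.
\item[(c)] There are $\phi_0\in H^1(\R^3)$ and $Z_0>2E_0$ such that
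$\|\Gamma_N(0)-\Gamma[\phi_0]\|_{H^1_{Z_0}}\to0$.
\end{itemize}

In \cite{CH} the energy condition appears in three forms, each stated to imply the next: a bound on the moments of $H_N/N$, the bound $\|S^{(1,k)}\gamma_N^{(k)}(t)\|_{L^2}\le(2E_0)^k$, and boundedness of $\Gamma_N(t)$ in $H^1_Z$ for $Z>2E_0$. The last form is expressly admitted there as the hypothesis, and our (b) is its case $Z=4E_0$. The second form gives $M=1$. We return to the moments in Remark \ref{R:moments}.

\begin{theorem}[Main Theorem]\label{T:main}
There is $c_1>0$, depending only on $V$, with the following property. Suppose that \textup{(a)--(c)} hold with $T=c_1E_0^{-2}$. Let $Z=16E_0$, and let $\phi$ solve \eqref{NLS}. Then
\begin{equation}\label{E:main}
\begin{aligned}
\sup_{t\in[0,T]}\|\Gamma_N(t)-\Gamma[\phi(t)]\|_{H^1_Z}
&\le 2\|\Gamma_N(0)-\Gamma[\phi_0]\|_{H^1_{Z/2}}\\
&\quad+C\big(MN^{\frac52\beta-1}+E_0N^{-\beta}\ln N\big),
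\end{aligned}
\end{equation}
where $C$ depends only on $V$ and $\beta$.
\end{theorem}

This is \cite[Theorem 1.1]{CH} with $\ln N$ in place of $(\ln N)^7$. As in that paper, we pass through the Hartree type equation (H-NLS)
\begin{equation}\label{HNLS}
i\partial_t\phi_N=-\Delta\phi_N+(V_N*|\phi_N|^2)\phi_N,\qquad\phi_N(0)=\phi_0 .
\end{equation}
The logarithm comes from the following one-particle statement.

\begin{theorem}[local comparison]\label{T:NLS}
There is $c>0$, depending only on $V$, such that if $T\|\phi_0\|_{H^1}^4\le c$, then \eqref{NLS} and \eqref{HNLS} have solutions on $[0,T]$ whose $H^1$ norms stay at most $\frac54\|\phi_0\|_{H^1}$, and
\[
\sup_{t\in[0,T]}\|\phi_N(t)-\phi(t)\|_{H^1}\lesssim N^{-\beta}(\ln N)\|\phi_0\|_{H^1}^3 .
\]
\end{theorem}

Here and below, implicit constants depend only on $V$ and $\beta$. The bi-scattering theorem of \cite{CH} compares $\phi_N$ and $\phi$ for all times. Theorem \ref{T:main} does not need that, and we do not reprove it.

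Let us place the argument among the earlier ones. Erd\H os, Schlein and Yau \cite{ESY} first derived \eqref{NLS} from \eqref{Nbody}, by compactness and a Feynman graph proof of uniqueness for the limiting hierarchy. Rates for smoother data came from Fock space methods \cite{BOS,GM}. Klainerman and Machedon \cite{KM} introduced a space-time collapsing estimate, together with the board game, which regroups the factorially many Duhamel terms of a hierarchy. T.~Chen and Pavlovi\'c \cite{CP2} carried these tools over to the 3D BBGKY hierarchy, and were followed by \cite{XC,CH1,CH2}.

The proof in \cite{CH} belongs to this line, as does its later extension \cite{CSWZ}. It compares \eqref{Nbody} with \eqref{HNLS} by means of the board game, an expansion to depth $\ln N$, and $X_{s,b}$ spaces. It compares \eqref{HNLS} with \eqref{NLS} by means of scattering theory, $U^p$-$V^p$ spaces, and a fourfold Littlewood--Paley sum. None of these is used below. We keep the collapsing estimate, and we include a short proof of it.

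Several of our ideas have precedents. The closest is the work of Fr\"ohlich, Knowles and Schwarz \cite{FKS} on the Coulomb mean-field limit; see also \cite{FGS}. They identify the tree terms of the Dyson series with the iterative solution of the Hartree equation, and bound them by Kato smoothing and a count of graphs. We use this identification to obtain the bound itself, from a scalar cubic inequality. Hierarchies have also been reduced to one-particle problems by the quantum de Finetti theorem \cite{CHPS,ALR}. We use polarization instead, since it applies to differences of marginals and respects Hilbert--Schmidt norms. Our treatment of the pair interaction is a normal form in the sense of Shatah \cite{Sh}; its role is like that of the correlation structure in \cite{CH2}. Finally, the intermediate equation \eqref{HNLS} is taken from \cite{CH}, and so is the device in \S\ref{S:NLS} of sharing $V_N-b_0\delta$ between two bilinear Strichartz estimates.

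\subsection{Outline of the Proof}

Conditions (b) and (c) give $\|\phi_0\|_{H^1}^{2k}\le M(4E_0)^k$ for every $k$. Conditions (a) and (b), at $k=N$, give $1\le M(4E_0)^N$ for every $N$. Hence, for $c_1$ small, Theorem \ref{T:NLS} applies and
\begin{equation}\label{E:sizes}
4E_0\ge1,\qquad\|\phi_0\|_{H^1}^2\le4E_0,\qquad
\|\phi(t)\|_{H^1}^2,\ \|\phi_N(t)\|_{H^1}^2\le7E_0\ \text{ on }[0,T].
\end{equation}
Estimate \eqref{E:main} is the sum of the following two, valid for $t\in[0,T]$:
\begin{align}
\|\Gamma_N(t)-\Gamma[\phi_N(t)]\|_{H^1_Z}&\le2\|\Gamma_N(0)-\Gamma[\phi_0]\|_{H^1_{Z/2}}+CMN^{\frac52\beta-1},\label{E:key1}\\
\|\Gamma[\phi_N(t)]-\Gamma[\phi(t)]\|_{H^1_Z}&\lesssim E_0N^{-\beta}\ln N.\label{E:key2}
\end{align}

We prove \eqref{E:key1} in \S\ref{S:BBGKY}. The H-NLS hierarchy is linear, and factorized kernels span a dense set of symmetric kernels. Its propagator is therefore determined by the Picard series of \eqref{HNLS}, and this gives a stability estimate that is uniform in $N$. After a small explicit correction, $\Gamma_N$ solves the same hierarchy up to an error of order $N^{\frac52\beta-1}$.

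In \S\ref{S:NLS}, which does not rely on \S\ref{S:BBGKY}, we prove Theorem \ref{T:NLS} and deduce \eqref{E:key2}. Appendix \ref{S:app} proves the operator bounds used in \S\ref{S:BBGKY}.

Throughout, $\lambda=N^\beta$. The results that we quote are the following inequalities on $\R^3$. The first three are the Sobolev and Gagliardo--Nirenberg inequalities
\begin{equation}\label{E:Sob}
\|f\|_{L^6}\lesssim\|\nabla f\|_{L^2},\qquad\|f\|_{L^3}\lesssim\|f\|_{H^{1/2}},\qquad
\|f\|_{L^\infty}^2\lesssim\|f\|_{L^6}\|\nabla f\|_{L^6},
\end{equation}
and the last is the Strichartz estimate \cite{KT}
\begin{equation}\label{E:Str}
\|e^{it\Delta}f\|_{L^2_t(\R)L^6_x}\lesssim\|f\|_{L^2}.
\end{equation}

\section{Comparing the BBGKY hierarchy with the H-NLS}\label{S:BBGKY}

Let $\h=H^1(\R^3)$. In this section and in the appendix, $\|\cdot\|$ is the norm of a Hilbert tensor power $\h^{\otimes m}$, or the norm of an operator between two such spaces. Integrals and time derivatives of operators are taken in the strong sense. For an operator $L$ we put $\bar LF=\overline{L\bar F}$.

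We list the variables of a kernel in the order $x_1,x_1',\dots,x_k,x_k'$, so that $|f\rangle\langle f|^{\otimes k}=(f\otimes\bar f)^{\otimes k}$. Let $\cH_k\subset\h^{\otimes2k}$ consist of the kernels that are symmetric in $\mathbf x_k$ and, separately, in $\mathbf x_k'$. Its norm is $\|\gamma^{(k)}\|=\|S^{(1,k)}\gamma^{(k)}\|_{L^2}$.

Everything is built from two operators, $\opb(t):\h^{\otimes3}\to\h$ and $\opa(t):\h^{\otimes2}\to\h^{\otimes2}$. On Schwartz functions they are defined by
\begin{gather*}
(\opb(0)F)(x)=-i\int V_N(x-y)F(x,y,y)\,dy,\\
\opb(t)=e^{-it\Delta}\,\opb(0)\,(e^{it\Delta}\otimes e^{-it\Delta}\otimes e^{it\Delta}),\\
\opa(t)=-i\int_0^te^{-is(\Delta_1+\Delta_2)}V_N(x_1-x_2)e^{is(\Delta_1+\Delta_2)}\,ds .
\end{gather*}
Lemmas \ref{L:b} and \ref{L:a} show that
\begin{equation}\label{E:KM}
\|\opb(t)F\|_{L^2_t(\R;\h)}\le C_0\|F\|,
\end{equation}
with $C_0$ depending only on $V$, and that, uniformly in $t$,
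\begin{equation}\label{E:ops}
\|\opb(t)\|\lesssim\lambda,\qquad\|\opa(t)\|\lesssim\lambda^{3/2},\qquad\|\partial_t\opa(t)\|\lesssim\lambda^{7/2}.
\end{equation}

For a sequence $\Gamma=\{\gamma^{(k)}\}$ with $\gamma^{(k)}\in\cH_k$, define two more such sequences by
\begin{align*}
(B(t)\Gamma)^{(k)}&=\sum_{j=1}^k\big(\opb_j(t)+\bar\opb_j(t)\big)\gamma^{(k+1)},\\
(A(t)\Gamma)^{(k)}&=\frac1N\sum_{1\le i<j\le k}\big(\opa_{ij}(t)+\bar\opa_{ij}(t)\big)\gamma^{(k)} .
\end{align*}
Here $\opb_j$ acts in $(x_j,x_{k+1}',x_{k+1})$ and $\bar\opb_j$ in $(x_j',x_{k+1},x_{k+1}')$, while $\opa_{ij}$ acts in $(x_i,x_j)$ and $\bar\opa_{ij}$ in $(x_i',x_j')$.

We pass to the interaction picture, which changes none of the norms. Set $u(t)=e^{-it\Delta}\phi_N(t)$, and let $\tilde\Gamma$ have the components $\tilde\gamma^{(k)}=e^{-it(\Delta_{\mathbf x_k}-\Delta_{\mathbf x_k'})}\gamma_N^{(k)}$. Equation \eqref{HNLS} and the product rule give
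\begin{equation}\label{E:Hhier}
\partial_tu=\opb(t)(u\otimes\bar u\otimes u),\qquad\partial_t\Gamma[u]=B\,\Gamma[u].
\end{equation}
Taking partial traces in \eqref{Nbody} gives the BBGKY hierarchy\footnote{The partial trace in the usual form of the hierarchy agrees with the bounded extension of $\opb$. To see this, cut $\gamma_N^{(k+1)}$ off smoothly in space and frequency; the resulting Schwartz kernels converge both in trace norm and in $\cH_{k+1}$.}
\begin{equation}\label{E:BBGKY}
\partial_t\tilde\Gamma=\Big(1-\frac{\mathcal K}N\Big)B\tilde\Gamma+(\partial_tA)\tilde\Gamma ,
\end{equation}
where $\mathcal K$ multiplies the $k$-th component by $k$. By (b), \eqref{E:ops} and the integral form of \eqref{E:BBGKY}, each $\tilde\gamma^{(k)}$ is a Lipschitz curve in $\cH_k$.

The central fact is that the hierarchy in \eqref{E:Hhier} is stable, uniformly in $N$.

\begin{proposition}\label{P:stab}
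Let $T,Z>0$ satisfy $C_0T^{1/2}Z\le\frac18$. Let $\Omega=\{\omega^{(k)}\}$ be a sequence of Lipschitz curves $\omega^{(k)}:[0,T]\to\cH_k$ with $\sup_t\|\Omega(t)\|_{H^1_{Z/2}}<\infty$, and put $R=\partial_t\Omega-B\Omega$. Then, for $t\in[0,T]$,
\[
\|\Omega(t)\|_{H^1_Z}\le2\|\Omega(0)\|_{H^1_{Z/2}}+2\int_0^t\|R(s)\|_{H^1_{Z/2}}\,ds .
\]
\end{proposition}

We prove this in \S\ref{S:stab}. In \S\ref{S:nf} we deduce the result of this section.

\begin{theorem}\label{T:BBGKY}
Under the hypotheses of Theorem \ref{T:main}, with $c_1$ small enough, estimate \eqref{E:key1} holds on $[0,T]$.
\end{theorem}

\subsection{Proof of Proposition \ref{P:stab}}\label{S:stab}

Fix $s\in[0,T)$ and let $I=[s,T]$. The Picard coefficients of the first equation in \eqref{E:Hhier}, started at time $s$, are the operators $\Phi_n(t):\h^{\otimes(2n+1)}\to\h$ given by $\Phi_0=\mathrm{Id}$ and
\begin{equation}\label{E:Picard}
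\Phi_n(t)=\sum_{n_1+n_2+n_3=n-1}\int_s^t\opb(r)\big(\Phi_{n_1}(r)\otimes\bar\Phi_{n_2}(r)\otimes\Phi_{n_3}(r)\big)\,dr .
\end{equation}

\begin{lemma}\label{L:Picard}
For $t\in I$ we have $\sum_{n\ge0}Z^n\|\Phi_n(t)\|\le\frac43$.
\end{lemma}

\begin{proof}
Put $\alpha_0=1$ and, for $n\ge1$,
\[
\alpha_n=T^{1/2}\|\partial_t\Phi_n\|_{\h^{\otimes(2n+1)}\to L^2(I;\h)} .
\]
Then $\|\Phi_n(t)\|\le\alpha_n$ by Cauchy--Schwarz. We claim that
\begin{equation}\label{E:transfer}
\big\|\opb(t)\big(\Phi_{n_1}(t)\otimes\bar\Phi_{n_2}(t)\otimes\Phi_{n_3}(t)\big)F\big\|_{L^2_t(I;\h)}
\le C_0\,\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}\|F\| .
\end{equation}
Suppose first that $n_1,n_2,n_3\ge1$. The argument of $\opb(t)$ is then $\int_{[s,t]^3}G(\mathbf r)\,d\mathbf r$, where
\[
G(r_1,r_2,r_3)=\big(\partial_t\Phi_{n_1}(r_1)\otimes\partial_t\bar\Phi_{n_2}(r_2)\otimes\partial_t\Phi_{n_3}(r_3)\big)F .
\]
By Minkowski's inequality and \eqref{E:KM}, the left side of \eqref{E:transfer} is at most
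\[
\int_{I^3}\|\opb(t)G(\mathbf r)\|_{L^2_t(I;\h)}\,d\mathbf r
\le C_0\int_{I^3}\|G(\mathbf r)\|\,d\mathbf r
\le C_0T^{3/2}\|G\|_{L^2(I^3;\h^{\otimes3})}.
\]
Now $L^2(I^3;\h^{\otimes3})=L^2(I;\h)^{\otimes3}$, and operator norms multiply under Hilbert tensor products. This gives \eqref{E:transfer}. If some $n_i=0$, keep the identity in that factor and omit the variable $r_i$; the argument is otherwise the same.

By \eqref{E:Picard} and \eqref{E:transfer}, $\alpha_n\le C_0T^{1/2}\sum_{n_1+n_2+n_3=n-1}\alpha_{n_1}\alpha_{n_2}\alpha_{n_3}$. The partial sums $\sigma_L=\sum_{n\le L}Z^n\alpha_n$ therefore satisfy
\[
\sigma_0=1,\qquad\sigma_{L+1}\le1+\tfrac18\sigma_L^3 .
\]
Since $1+\frac18(\frac43)^3<\frac43$, induction gives $\sigma_L\le\frac43$ for all $L$.
\end{proof}

The Dyson terms of the hierarchy are $P_0=\mathrm{Id}$ and
\[
P_n(t,s)=\int_{s\le t_n\le\dots\le t_1\le t}B(t_1)\cdots B(t_n)\,dt_1\cdots dt_n .
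\]
By \eqref{E:ops}, $P_n(t,s)$ is bounded from $\cH_{k+n}$ to $\cH_k$ for each fixed $N$. The next lemma makes the bound uniform.

\begin{lemma}[factorization]\label{L:factor}
On $\cH_{k+n}$ we have, for $t\in I$,
\begin{equation}\label{E:factor}
P_n(t,s)=\sum_{n_1+\dots+n_{2k}=n}\Phi_{n_1}(t)\otimes\bar\Phi_{n_2}(t)\otimes\dots\otimes\Phi_{n_{2k-1}}(t)\otimes\bar\Phi_{n_{2k}}(t).
\end{equation}
Consequently,
\begin{equation}\label{E:Pn}
\|P_n(t,s)\|_{\cH_{k+n}\to\cH_k}\le2^kZ^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in\h$, and consider the formal power series in a real variable $z$
\[
w(t)=\sum_{n\ge0}z^n\,\Phi_n(t)\big((f\otimes\bar f)^{\otimes n}\otimes f\big).
\]
Recursion \eqref{E:Picard} says that $\partial_tw=z\,\opb(t)(w\otimes\bar w\otimes w)$ and $w(s)=f$. The product rule gives
\[
\Gamma[w(t)]=\Gamma[f]+z\int_s^tB(r)\Gamma[w(r)]\,dr,
\]
so that $\Gamma[w(t)]=\sum_nz^nP_n(t,s)\Gamma[f]$. The $k$-th component of the left side is $(w\otimes\bar w)^{\otimes k}$. Comparing coefficients of $z^n$, we find that the two sides of \eqref{E:factor} agree on $(f\otimes\bar f)^{\otimes m}$, where $m=k+n$.

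These kernels span a dense subspace of $\cH_m$, by polarization. Indeed, suppose that $G\in\cH_m$ is orthogonal to all of them. Pair $G$ with $(f\otimes\bar g)^{\otimes m}$. The result is a polynomial that is holomorphic in one of $f,g$ and antiholomorphic in the other. It vanishes for $f=g$, hence identically. Since the powers $f^{\otimes m}$ span a dense set of symmetric tensors, $G=0$.

Both sides of \eqref{E:factor} are bounded, so they agree on $\cH_{k+n}$. By Lemma \ref{L:Picard}, the norm of the right side is at most $Z^{-n}(\frac43)^{2k}\le2^kZ^{-n}$.
\end{proof}

We now iterate the identity $\Omega(t)=\Omega(0)+\int_0^t(R+B\Omega)\,ds$ and obtain
\[
\Omega(t)=\sum_{n=0}^L\Big(P_n(t,0)\Omega(0)+\int_0^tP_n(t,s)R(s)\,ds\Big)+\int_0^tP_L(t,s)B(s)\Omega(s)\,ds .
\]
By \eqref{E:Pn} and \eqref{E:ops}, the $k$-th component of the last term has norm
\[
\lesssim T\,2^kZ^{-L}\,(k+L)\lambda\,(Z/2)^{k+L+1}\sup_s\|\Omega(s)\|_{H^1_{Z/2}} .
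\]
This tends to zero as $L\to\infty$ with $k$ and $N$ fixed. For the other terms, \eqref{E:Pn} shows that every sequence $\Gamma$ with $\gamma^{(k)}\in\cH_k$ satisfies
\[
\sum_{n\ge0}\|P_n(t,s)\Gamma\|_{H^1_Z}
\le\sum_{m\ge1}Z^{-m}\|\gamma^{(m)}\|\sum_{k=1}^m2^k\le2\|\Gamma\|_{H^1_{Z/2}} .
\]
Applying this to $\Omega(0)$ and to $R(s)$ proves Proposition \ref{P:stab}.\qed

\subsection{Removing the pair interaction / Proof of Theorem \ref{T:BBGKY}}\label{S:nf}

Take $c_1\le1$ so small that \eqref{E:sizes} holds and $C_0T^{1/2}Z=16C_0c_1^{1/2}\le\frac18$. Let
\[
\varepsilon=\lambda^{5/2}/N=N^{\frac52\beta-1}.
\]
The left side of \eqref{E:key1} is at most $M+1$ by (b) and \eqref{E:sizes}, so we may assume that $\varepsilon\le1$. As maps into the $k$-th component, our operators then satisfy, by \eqref{E:ops},
\begin{equation}\label{E:level}
\|B\|\lesssim k\lambda,\qquad\|A\|\lesssim k^2\varepsilon\lambda^{-1},\qquad\|\partial_tA\|\lesssim k^2\varepsilon\lambda\le k^2\lambda .
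\end{equation}
Thus $A$ is small enough to absorb one factor of $B$ or of $\partial_tA$. This suggests setting
\[
\Omega=\tilde\Gamma-A\tilde\Gamma-\Gamma[u].
\]
Since $A(0)=0$, we have $\Omega(0)=\Gamma_N(0)-\Gamma[\phi_0]$. Since $Z/2=8E_0$, the norm $\|\Omega(t)\|_{H^1_{Z/2}}$ is bounded on $[0,T]$, by (b), \eqref{E:sizes} and \eqref{E:level}. When we differentiate $\Omega$ using \eqref{E:Hhier} and \eqref{E:BBGKY}, the pair interaction $(\partial_tA)\tilde\Gamma$ cancels, and
\[
R=\partial_t\Omega-B\Omega=BA\tilde\Gamma-A\,\partial_t\tilde\Gamma-\frac{\mathcal K}NB\tilde\Gamma .
\]

Write $g_k=\|\tilde\gamma^{(k)}\|+\|\tilde\gamma^{(k+1)}\|$, so that $g_k\le2M(4E_0)^{k+1}$. By \eqref{E:BBGKY} and \eqref{E:level}, $\|\partial_t\tilde\gamma^{(k)}\|\lesssim k^2\lambda g_k$; both sides vanish for $k>N$. Using \eqref{E:level} again, and $\lambda/N\le\varepsilon$, we get $\|R^{(k)}\|\lesssim k^4\varepsilon g_k$. Summing in $k$ gives
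\[
\|R\|_{H^1_{Z/2}}\lesssim ME_0\,\varepsilon\sum_{k\ge1}k^42^{-k}\lesssim ME_0\,\varepsilon,
\qquad\|A\tilde\Gamma\|_{H^1_Z}\lesssim M\varepsilon .
\]
As $TE_0\le4$, Proposition \ref{P:stab} yields
\[
\|\tilde\Gamma(t)-\Gamma[u(t)]\|_{H^1_Z}\le\|\Omega(t)\|_{H^1_Z}+\|A(t)\tilde\Gamma(t)\|_{H^1_Z}
\le2\|\Omega(0)\|_{H^1_{Z/2}}+CM\varepsilon,
\]
which is \eqref{E:key1}.\qed

\begin{remark}\label{R:moments}
The passage from energy moments to bounds on the marginals is quoted in \cite{CH} from \cite{ESY}, and we do not reprove it. The proofs of it that we know restrict $k$ in terms of $N$. For instance, \cite{CSWZ} treats Schwartz $V\ge0$, $\beta<\frac25$ and large $N$. It shows that the bounds $\langle\psi_N(0),(1+H_N/N)^k\psi_N(0)\rangle\le E_0^k$ give $\|\gamma_N^{(k)}(t)\|\le(2E_0)^k$ for $k\le(\ln N)^{100}$.

Our argument also works with such input. Suppose that $4E_0\ge1$, and that $\|\gamma_N^{(k)}(t)\|\le M(4E_0)^k$ is known only for $k\le K+1$, where $K\ge10\ln N$. Replace $\omega^{(k)}$ by $0$ for $k>K$. This deletes the components of $R$ above $K$ and adds $(B\Omega)^{(K)}$ to the $K$-th one. The new term contributes
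\[
\lesssim ME_0\lambda K^3(7/8)^K\lesssim ME_0\lambda/N\le ME_0\,\varepsilon
\]
to $\|R\|_{H^1_{Z/2}}$. So \eqref{E:main} still holds, with both master norms summed over $k\le K$.
\end{remark}

\section{Comparing the H-NLS with the NLS}\label{S:NLS}

In this section we prove Theorem \ref{T:NLS} and then \eqref{E:key2}. Time norms are taken over $[0,T]$. For $j=0,1$, let $Y^j$ be the Banach space of $u\in C([0,T];H^j)$ with
\[
\|u\|_{Y^j}=\|u(0)\|_{H^j}+\|(i\partial_t+\Delta)u\|_{L^1_tH^j}<\infty .
\]
By Duhamel's formula, $u\in Y^j$ is a superposition of truncated free waves $\mathbf 1_{t\ge r}\,e^{it\Delta}f_r$, and the $H^j$ norms of the data $f_r$ have total mass $\|u\|_{Y^j}$. By Minkowski's inequality, space-time bounds for free waves therefore extend to $Y^j$. This is the usual transference principle (see \cite{Tao}), which also underlies \eqref{E:transfer}. In particular,
\[
\|u\|_{L^\infty_tH^1}\le\|u\|_{Y^1},\qquad\|u\|_{L^2_tW^{1,6}}\lesssim\|u\|_{Y^1}.
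\]

Let $W_N=V_N-b_0\delta$ and $m(\eta)=\min(1,|\eta|/\lambda)^{1/2}$. From the formula
$W_N*h=\int V(y)\big(h(\cdot-y/\lambda)-h\big)\,dy$ we read off
\begin{equation}\label{E:W}
|\widehat{W_N}|\lesssim m^2,\qquad\|W_N*h\|_{L^3}\lesssim\lambda^{-1}\|\nabla h\|_{L^3}.
\end{equation}
We need the following variant of the bilinear estimates of \cite{B,OT}.

\begin{lemma}[bilinear estimate]\label{L:bil}
We have
\[
\|m(D)(u\bar w)\|_{L^2_tL^2_x}\lesssim(\lambda^{-1}\ln N)^{1/2}\|u\|_{Y^1}\|w\|_{Y^0}.
\]
\end{lemma}

\begin{proof}
By transference we may take $u=e^{it\Delta}f$ and $w=e^{it\Delta}g$. We split $f$ at frequency $\lambda$. If $\hat f$ is supported in $|\xi|>\lambda$, then $m\le1$, \eqref{E:Sob} and \eqref{E:Str} bound the left side by
\[
\|u\|_{L^\infty_tL^3_x}\|w\|_{L^2_tL^6_x}\lesssim\lambda^{-1/2}\|f\|_{H^1}\|g\|_{L^2}.
\]
Now let $\hat f$ be supported in $|\xi|\le\lambda$. Up to a constant, the Fourier transform of $u\bar w$ at $\eta$ is
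\[
e^{it|\eta|^2}\int e^{-2it\xi\cdot\eta}\hat f(\xi)\,\overline{\hat g(\xi-\eta)}\,d\xi .
\]
Apply Plancherel's theorem in $t$, and then Cauchy--Schwarz on each plane orthogonal to $\eta$. The integral of $\mathbf 1_{|\xi|\le\lambda}\langle\xi\rangle^{-2}$ over any plane is at most $\pi\ln(1+\lambda^2)$, so
\[
\int_\R|\widehat{u\bar w}(t,\eta)|^2\,dt\lesssim\frac{\ln N}{|\eta|}\int\langle\xi\rangle^2|\hat f(\xi)|^2|\hat g(\xi-\eta)|^2\,d\xi .
\]
Multiply by $m(\eta)^2\le|\eta|/\lambda$ and integrate in $\eta$.
\end{proof}

\begin{proposition}\label{P:force}
For $\phi\in Y^1$, let $Q(t)=\int_0^te^{i(t-s)\Delta}\big[(W_N*|\phi|^2)\phi\big](s)\,ds$. Then
\[
\|Q\|_{L^\infty_tH^1}\lesssim\lambda^{-1}(\ln N)\|\phi\|_{Y^1}^3 .
\]
\end{proposition}

\begin{proof}
Let $\partial$ be the identity or a first order partial derivative. Let $\|g\|_{L^2}=1$ and $w(s)=e^{is\Delta}g$. Then $\int\partial Q(t)\,\overline{w(t)}\,dx=\mathrm I+\mathrm{II}$, where
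\[
\mathrm I=\int_0^t\!\!\int(W_N*\partial|\phi|^2)\,\phi\bar w\,dx\,ds,\qquad
\mathrm{II}=\int_0^t\!\!\int(W_N*|\phi|^2)\,(\partial\phi)\bar w\,dx\,ds,
\]
and $\mathrm{II}$ is omitted when $\partial$ is the identity. In either case $\partial|\phi|^2$ is a constant multiple of $\operatorname{Re}(\phi\,\overline{\partial\phi})$, and $m(D)$ commutes with taking real parts. By Plancherel's theorem, \eqref{E:W} and Lemma \ref{L:bil},
\[
|\mathrm I|\lesssim\|m(D)(\phi\,\overline{\partial\phi})\|_{L^2_tL^2_x}\|m(D)(\phi\bar w)\|_{L^2_tL^2_x}
\lesssim\lambda^{-1}(\ln N)\|\phi\|_{Y^1}^3 .
\]
By \eqref{E:W} and H\"older's inequality,
\[
|\mathrm{II}|\lesssim\lambda^{-1}\|\phi\|_{L^\infty_tL^6_x}\|\nabla\phi\|_{L^2_tL^6_x}\|\nabla\phi\|_{L^\infty_tL^2_x}\|w\|_{L^2_tL^6_x}
\lesssim\lambda^{-1}\|\phi\|_{Y^1}^3 .
\]
Take the supremum over $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:NLS}]
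H\"older's inequality and \eqref{E:Sob} give
\[
\|fg\|_{H^1}\lesssim\|f\|_{H^1}\big(\|g\|_{L^\infty}+\|\nabla g\|_{L^3}\big)
\lesssim\|f\|_{H^1}\|g\|_{H^1}^{1/2}\|g\|_{W^{1,6}}^{1/2}.
\]
Let $\mu$ be $V_N$ or $b_0\delta$; its total variation is at most $\|V\|_{L^1}$. We apply the last inequality twice, use the translation invariance of the norms, and integrate in time. For each choice of $i\in\{1,2,3\}$, this gives
\begin{equation}\label{E:tri}
\|(\mu*(u_1\bar u_2))u_3\|_{L^1_tH^1}\lesssim T^{1/2}\|u_i\|_{L^\infty_tH^1}\prod_{j\ne i}\|u_j\|_{Y^1}.
\end{equation}
For $c$ small, the Duhamel maps of \eqref{NLS} and \eqref{HNLS} are thus contractions of the ball of radius $\frac54\|\phi_0\|_{H^1}$ in $Y^1$. This produces $\phi$ and $\phi_N$ with the stated bounds. Their difference is
\[
\phi_N-\phi=-iQ-i\int_0^te^{i(t-s)\Delta}\big[(V_N*|\phi_N|^2)\phi_N-(V_N*|\phi|^2)\phi\big]\,ds .
\]
By \eqref{E:tri}, the last integral has $L^\infty_tH^1$ norm at most $\frac12\|\phi_N-\phi\|_{L^\infty_tH^1}$ when $c$ is small. Hence $\|\phi_N-\phi\|_{L^\infty_tH^1}\le2\|Q\|_{L^\infty_tH^1}$, and Proposition \ref{P:force} finishes the proof.
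\end{proof}

To obtain \eqref{E:key2}, we change the $2k$ factors of $(\phi_N\otimes\bar\phi_N)^{\otimes k}$ one at a time. By \eqref{E:sizes} and Theorem \ref{T:NLS},
\[
\|\Gamma[\phi_N]-\Gamma[\phi]\|_{H^1_Z}
\le\sum_{k\ge1}\frac{2k(7E_0)^{k-1/2}}{(16E_0)^k}\,\|\phi_N-\phi\|_{H^1}\lesssim E_0N^{-\beta}\ln N .
\]
Together with Theorem \ref{T:BBGKY}, this proves Theorem \ref{T:main}.

\appendix

\section{Operator Estimates}\label{S:app}

It remains to prove \eqref{E:KM} and \eqref{E:ops}. By density, we may take $F$ to be a Schwartz function throughout.

\subsection{Collapsing Estimates}

The first estimate below is due to Klainerman and Machedon \cite{KM}, as is its reduction to an integral over a resonant set. Our evaluation of that integral is shorter and needs no case distinction.

\begin{lemma}\label{L:b}
We have $\|\opb(t)F\|_{L^2_t(\R;\h)}\le C\|V\|_{L^1}\|F\|$ with an absolute constant $C$. Moreover, $\|\opb(t)\|\lesssim\lambda$.
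\end{lemma}

\begin{proof}
Up to a constant, the Fourier transform of $\opb(t)F$ at $\xi$ is
\[
\iint e^{2it\eta\cdot(\xi-\zeta)}\,\hat V(\eta/\lambda)\,\hat F(\xi-\eta,\eta-\zeta,\zeta)\,d\eta\,d\zeta .
\]
Put $q=\langle\xi\rangle^2\langle\xi-\eta\rangle^{-2}\langle\zeta-\eta\rangle^{-2}\langle\zeta\rangle^{-2}$. We apply Cauchy--Schwarz in $(\eta,\zeta)$, preceded for the first estimate by Plancherel's theorem in $t$. It then suffices to show that, uniformly in $\tau$ and $\xi$,
\[
J_1=\iint\delta\big(\tau-2\eta\cdot(\xi-\zeta)\big)\,q\,d\eta\,d\zeta\le C,\qquad
J_2=\iint|\hat V(\eta/\lambda)|^2q\,d\eta\,d\zeta\lesssim\lambda^2 .
\]
Both bounds rest on one plane integral. For a unit vector $\theta$, let
\[
\kappa(h)=\int_{\zeta\cdot\theta=h}\frac{dS(\zeta)}{|\zeta|^2|\zeta-\theta|^2}
=\pi\int_0^\infty\frac{d\rho}{(\rho+h^2)(\rho+(h-1)^2)} .
\]
This function has logarithmic singularities at $0$ and $1$ and is $O(h^{-2})$ at infinity. Hence $\kappa\in L^1(\R)\cap L^3(\R)$.

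For $J_1$, choose a unit vector $e$ with $|\xi+e|=|\xi|+1$. Then $\langle\xi\rangle\le|\xi+e|$, while $|v+e|^2\le2\langle v\rangle^2$ for every $v$. Translating $\xi$ and $\zeta$ by $e$ leaves the delta function unchanged. So, at the cost of a factor $8$, we may replace every bracket in $q$ by an absolute value. The resulting integral is invariant under parabolic scaling, and we may assume that $|\xi|=1$.

Write $\eta=r\theta$ and $p=\xi\cdot\theta$. The delta function confines $\zeta$ to the plane $\zeta\cdot\theta=p-\tau/(2r)$ and contributes a factor $1/(2r)$. The integral therefore equals
\[
\pi\int_0^\infty\frac{dr}r\int_{-1}^1\kappa\Big(\frac pr-\frac\tau{2r^2}\Big)\frac{dp}{1-2rp+r^2}.
\]
The factor $\kappa$ has $L^3(dp)$ norm at most $r^{1/3}\|\kappa\|_{L^3}$, and
\[
\int_{-1}^1\frac{dp}{(1-2rp+r^2)^{3/2}}=\frac1r\Big(\frac1{|1-r|}-\frac1{1+r}\Big)\le\frac2{|1-r^2|}.
\]
H\"older's inequality now gives $J_1\le C\int_0^\infty r^{-2/3}|1-r^2|^{-2/3}\,dr$, which is finite.

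For $J_2$, we use $\int|\zeta|^{-2}|\zeta-\eta|^{-2}\,d\zeta=\|\kappa\|_{L^1}/|\eta|$ and $\langle\xi\rangle^2\le2\langle\xi-\eta\rangle^2+2|\eta|^2$. After rescaling $\eta$, we obtain
\[
J_2\lesssim\lambda^2\int|\eta|\,|\hat V(\eta)|^2\Big(\frac1{|\eta|^2}+\frac1{|\eta-\xi/\lambda|^2}\Big)\,d\eta\lesssim\lambda^2,
\]
because $|\eta||\hat V|^2\in L^1\cap L^\infty$.
\end{proof}

\subsection{Pair Interaction Estimates}

\begin{lemma}\label{L:a}
Uniformly in $t$, we have $\|\partial_t\opa(t)\|\lesssim\lambda^{7/2}$ and $\|\opa(t)\|\lesssim\lambda^{3/2}$.
\end{lemma}

\begin{proof}
Write $V_N$ for $V_N(x_1-x_2)$, and let $U(t)=e^{it(\Delta_1+\Delta_2)}$ and $\opv(t)=U(-t)V_NU(t)$. Thus $\partial_t\opa=-i\opv$. We measure functions on $\R^6$ in $L^p$ of the relative variable:
\[
|G|_p=\|G(x+y,x)\|_{L^p_yL^2_x}=\|G(x,x-y)\|_{L^p_yL^2_x}.
\]
Apply \eqref{E:Sob} to the inner norm, as a function of $y$, in either of these two forms. This gives, for $j=1$ and for $j=2$,
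\begin{equation}\label{E:relSob}
|G|_6\lesssim|\nabla_jG|_2,\qquad|G|_\infty\lesssim|G|_6+|\nabla_jG|_6\lesssim\|G\| .
\end{equation}
In the coordinates $y=x_1-x_2$ and $z=(x_1+x_2)/2$, we have $U(t)=e^{2it\Delta_y}e^{it\Delta_z/2}$, and the second factor preserves the $L^2_z$ norm. So \eqref{E:Str}, Minkowski's inequality and duality give
\begin{equation}\label{E:relStr}
\big\|\,|U(t)G|_6\big\|_{L^2_t}\lesssim|G|_2,\qquad
\Big|\int_0^tU(-s)G(s)\,ds\Big|_2\lesssim\big\|\,|G(s)|_{6/5}\big\|_{L^2_s}.
\end{equation}
Note also that $\|\nabla^lV_N\|_{L^p(\R^3)}\lesssim\lambda^{l+3-3/p}$ for $l\le2$.

By the product rule, H\"older's inequality and \eqref{E:relSob},
\[
\|V_NG\|\lesssim\big(\|V_N\|_{L^\infty}+\|\nabla V_N\|_{L^3}+\|\nabla^2V_N\|_{L^2}\big)\|G\|\lesssim\lambda^{7/2}\|G\| .
\]
This is the first claim. For the second we use Lagrange's identity, in the form
\[
\langle\xi_1\rangle^2\langle\xi_2\rangle^2=1+|\xi_1|^2+|\xi_2|^2+|\xi_1\times\xi_2|^2+(\xi_1\cdot\xi_2)^2 .
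\]
It reduces the claim to $|D\opa(t)F|_2\lesssim\lambda^{3/2}\|F\|$ for the five operators
\[
D=1,\quad\nabla_1,\quad\nabla_2,\quad\nabla_1\times\nabla_2,\quad\nabla_1\cdot\nabla_2 .
\]

The first four put at most one derivative on $V_N$; for the cross product this holds because $\nabla\times\nabla V_N=0$. For these four, H\"older's inequality and \eqref{E:relSob} give
\begin{align*}
|D(V_NG)|_{6/5}&\lesssim\|V_N\|_{L^{3/2}}|DG|_6+\|\nabla V_N\|_{L^{6/5}}\big(|G|_\infty+|\nabla_1G|_\infty+|\nabla_2G|_\infty\big)\\
&\lesssim\lambda^{3/2}\sum_{|\alpha|,|\alpha'|\le1}|\partial_{x_1}^\alpha\partial_{x_2}^{\alpha'}G|_6 .
\end{align*}
Here we used $j=2$ in \eqref{E:relSob} for $\nabla_1G$, and $j=1$ for $\nabla_2G$. Taking $G=U(s)F$ and applying both parts of \eqref{E:relStr} gives the desired bound.

Finally, let $D=\nabla_1\cdot\nabla_2$. We have $\Delta_1+\Delta_2=(\nabla_1+\nabla_2)^2-2D$, and $\nabla_1+\nabla_2$ commutes with $V_N$. Hence $\partial_t\opv=2i[D,\opv]$. Integrating in time,
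\[
D\opa(t)F=\opa(t)DF+\tfrac12\big(\opv(0)-\opv(t)\big)F .
\]
By \eqref{E:relStr}, $|\opa(t)DF|_2\lesssim\|V_N\|_{L^{3/2}}|DF|_2\lesssim\lambda\|F\|$. By \eqref{E:relSob},
\[
|\opv(t)F|_2\le\|V_N\|_{L^2}|U(t)F|_\infty\lesssim\lambda^{3/2}\|F\|
\]
for every $t$. This completes the proof.
\end{proof}

\end{document}
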